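# Enstrophy without monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

**We show that the enstrophy current of a viscous relativistic fluid in 2+1 dimensions admits no local derivative corrections which make its divergence sign definite. Under a generic condition on the speed of sound we also classify the higher derivative charges of a neutral ideal fluid. At every derivative order, a moment of the enstrophy is the only one which is conserved, or even monotonic. For charged fluids we show that the known restriction on the equation of state is necessary for such a charge to exist. All three results extend to compressible Galilean fluids.**

## 1 Introduction

The inverse cascade of planar incompressible turbulence rests on two properties of the enstrophy: ideal flow conserves it, and viscosity can only decrease it [1]. The first property was extended to relativistic conformal fluids in [2]. Marjieh, Pinzani-Fokeeva and Yarom [3] extended it further, to all neutral fluids and to charged fluids whose pressure has the form

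$$P(T,\mu)=\mathcal P\big(Tf(\mu/T)\big),\tag{1.1}$$

and traced it to a symmetry of the ideal effective action.

Whether the second property survives was left open. The problem posed in [3], and raised again in [4,5], is to add higher derivative terms to the enstrophy current so that its divergence has a definite sign in viscous flow. The construction of [3] also starts from an ansatz. It therefore does not decide whether there are other currents of the same kind, or whether (1.1) can be avoided. In this work we answer these three questions in the negative.

As with the entropy current, the difficulty lies in the freedom to add corrections. It is not enough to find a flow whose enstrophy grows, since the time derivative of a correction competes with the viscous terms and may itself have a sign. For instance, smooth solutions of $\partial_tv+v\partial_xv=0$ satisfy $\frac{d}{dt}\int(\partial_xv)^3dx=-2\int(\partial_xv)^4dx$, and a large multiple of such a term could mask a production of enstrophy. Our main technical step shows that ideal flow in two spatial dimensions has no monotonic quantity of this type.

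The closest classification results are those of Anco and Dar [6,7], who determined the conserved densities of Galilean compressible flow that depend on the undifferentiated fields and the vorticity. Bihlo and Popovych [8] conjectured that the known conservation laws of the shallow water equations are complete. Shevyakov [9] recently obtained an all order classification for a different system, incompressible flow in three dimensions. These works concern exact conservation rather than monotonicity.

We borrow three ideas from elsewhere. Testing an invariant order by order in the wave amplitude goes back to Zakharov and Schulman [10]. Harmonic flows were used to rearrange a planar fluid by Glass and Horsin [11]. The generation of vorticity by damped sound, which will be our obstruction, is Eckart's acoustic streaming [12].

Section 2 fixes our conventions and states the results. Section 3 treats ideal flow and Section 4 treats viscous flow. We comment on the scope of the results in Section 5. Standard properties of sound waves are collected in Appendix A.

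## 2 The enstrophy current

We work in flat space without external fields. The equation of state is smooth on a connected range of states, and the speed of sound satisfies $c>0$, with $c\le1$ in the relativistic case. For both neutral relativistic fluids and isentropic Galilean ones, the ideal equations of motion take the form

$$\partial_tN+\partial_i(Nv^i)=0,\qquad \partial_tp_i+\partial_iB+v^j(\partial_jp_i-\partial_ip_j)=0,\tag{2.1}$$

where $B$ and the velocity $v^i$ are functions of $U=(N,p_1,p_2)$, specified below. The vorticity $\omega=\epsilon^{ij}\partial_ip_j$ obeys the same equation as $N$. Hence $q=\omega/N$ is carried by the flow, and

$$Z_n=\int Nq^n\,d^2x\tag{2.2}$$

is conserved. The enstrophy is $Z_2$.

By a *local functional of order $n$* we mean the integral of a sum of monomials in the spatial derivatives of the fields, each containing $n$ derivatives in total. The coefficients are arbitrary smooth functions of the fields. We do not require rotation, boost or parity invariance. Functionals are evaluated on smooth configurations which are constant outside a compact set. A functional is *trivial* if its variational derivative vanishes, as is the case for $Z_1$. A dot denotes a time derivative under the ideal equations.

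Given a hydrodynamic current $J^\mu$, we eliminate time derivatives order by order using the full equations of motion. The charge $Q=\int J^0d^2x$ and its rate of change then become series of local functionals. We call $Q$ *non increasing* if, on every configuration, the first non vanishing term of $dQ/dt$ (if there is one) is negative. We call $Q$ *monotonic* if $Q$ or $-Q$ is non increasing. This is a weaker requirement than a pointwise sign for $\partial_\mu J^\mu$ in the derivative expansion.

Finally, we call a fluid *generic* if the quantity $\mathcal G$ defined in (2.4) or (2.7) is non zero on a dense set of states of each isentrope. This means that sound waves steepen. Our results are as follows.

**(I)** *In a generic fluid obeying (2.1), let $K$ be a local functional of order $n\ge1$ with $\dot K\le0$ on all configurations. Then $K=\kappa Z_n$ for a constant $\kappa$, up to a trivial functional.*

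**(II)** *Suppose a generic, charged, ideal fluid conserves a local functional of order $n\geq1$ which remains non trivial when restricted to some constant value of the charge to entropy ratio. Then near that value the equation of state has the form (1.1) in the relativistic case, and is barotropic in the Galilean case.*

**(III)** *Suppose the first order constitutive relations are parity invariant, with shear and bulk viscosities satisfying $\eta+\zeta>0$. For even $n\ge2$, no charge of the form $Z_n+\mathcal O(\partial^{n+1})$ is monotonic. The same holds for odd $n\ge3$ if the fluid is generic. Both statements extend to the enstrophy charges which [3] constructs for charged fluids.*

The case $n=2$ of (III), which needs no genericity assumption, answers the question of [3].

### 2.1 The relativistic enstrophy current

For a neutral fluid with entropy density $s$, temperature $T$ and velocity $u^\mu$, the ideal equations are $\partial_\mu(su^\mu)=0$ and $\Omega_{\mu\nu}u^\nu=0$, where $\Omega_{\mu\nu}=\partial_\mu p_\nu-\partial_\nu p_\mu$ and $p_\mu=Tu_\mu$. They take the form (2.1) with

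$$N=su^0,\qquad B=-p_0,\qquad v^i=u^i/u^0.\tag{2.3}$$

On shell $\Omega^2=2s^2q^2$, so the current $(\Omega^2)^js^{1-2j}u^\mu$ of [3] has charge $2^jZ_{2j}$. We set

$$c^2=\frac{d\ln T}{d\ln s},\qquad \mathcal G=1-c^2+\frac{d\ln c}{d\ln s}.\tag{2.4}$$

A conformal fluid has $\mathcal G=1/2$ and is generic.

In the presence of a charge density $\rho$, the ratio $y=\rho/s$ is carried by the flow. The enthalpy per unit entropy, $h=T+\mu y$, satisfies $dh=dP/s+\mu\,dy$. Let $p_\mu=g(y)hu_\mu$, with $g$ any positive function. The Euler equation then reads $u^\nu\Omega_{\nu\mu}=(g\mu+g_yh)\partial_\mu y$, where $g_y=dg/dy$. Thus the second equation in (2.1) becomes

$$\partial_tp_i+\partial_iB+v^j(\partial_jp_i-\partial_ip_j)=M\partial_iy,\tag{2.5}$$

with

$$M=(g\mu+g_yh)/u^0.\tag{2.6}$$

Configurations with constant $y=y_0$ and $g(y_0)=1$ behave like a neutral fluid with $T$ replaced by $h$.

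### 2.2 The Galilean enstrophy current

For a Galilean fluid we take $N=\rho$ to be the mass density, $y=s/\rho$, and $h$ the enthalpy per unit mass, so that $dh=dP/\rho+Tdy$. With $p_i=g(y)v_i$ and $B=g(y)(h+v^2/2)$, the Euler equation again takes the form (2.5), now with

$$M=gT+g_y\left(h-\tfrac12v^2\right),\qquad \mathcal G=1+\frac{d\ln c}{d\ln\rho}.\tag{2.7}$$

The derivative in $\mathcal G$ is taken at fixed $y$. For constant $y$ we recover (2.1).

## 3 Enstrophy from monotonicity

We will expand a candidate charge in the amplitudes of sound and of vorticity, and show that monotonicity fixes the leading term of the expansion. Results (I) and (II) will follow. The argument is the same for relativistic and Galilean fluids.

### 3.1 An expansion in sound and vorticity

Fix a constant state $U_0$, with velocity $v_0$, and write

$$U=U_0+(\alpha r,\ \alpha\,\partial_i\phi+\beta\psi_i),\tag{3.1}$$

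where $r$, $\phi$ and $\psi_i$ are arbitrary smooth fields of compact support. A local functional has a Taylor series $\sum\alpha^a\beta^bK_{a,b}$, which need not converge. Each $K_{a,b}$ is the integral of a constant coefficient polynomial in $r$, $\partial_i\phi$, $\psi_i$ and their derivatives.

We write $(a,b)\prec(a',b')$ if $b<b'$, or if $b=b'$ and $a<a'$. The *leading term* of $K$ is the first $K_{a,b}$ in this order which is not identically zero. We will need three properties of the expansion.

First, if a functional is non positive then so is its leading term. Indeed, setting $\beta=\alpha^{a+1}$ and taking $\alpha\to0^+$ makes the $(a,b)$ term dominate all later ones.

Second, if the leading term is $K_{a,b}$, then every $K_{a',b}$ is invariant under $\psi\to\psi+d\chi$. This shift is equivalent to $\alpha\phi\to\alpha\phi+\beta\chi$. The change in $K_{a',b}$ is therefore built from terms of lower degree in $\psi$, all of which vanish.

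Third, time evolution respects the ordering. Absorbing $\alpha$ and $\beta$ into the fields, we may implement (2.1) by

$$\dot r=-\partial_i(Nv^i),\qquad\dot\phi=B_0-B,\qquad\dot\psi_i=-v^j(\partial_j\psi_i-\partial_i\psi_j).\tag{3.2}$$

This never lowers $b$. The part which preserves $b$ is found by evaluating $N$, $B$ and $v$ at $\psi=0$. It has the form $L_0+L_1+\dots$, where $L_j$ raises $a$ by $j$. Thus, if all terms of $K$ preceding $(a,b)$ vanish, the same is true of $\dot K$, and

$$(\dot K)_{a,b}=L_0K_{a,b},\qquad(\dot K)_{a+1,b}=L_0K_{a+1,b}+L_1K_{a,b}.\tag{3.3}$$

By the second property, in (3.3) we may replace $\dot\psi$ by the Lie derivative $-\mathcal L_v\psi$. Then $L_0$ evolves $(r,\phi)$ as a linear sound wave and translates $\psi$ with velocity $v_0$.

### 3.2 The leading term of a monotonic charge

In this subsection $\omega$ stands for $\epsilon^{ij}\partial_i\psi_j$.

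**Lemma.** *Let $K$ have order $n\ge1$ and leading term $K_{a,b}$ at $U_0$. If $n$ is even, assume $\mathcal G\neq0$ at $U_0$. Suppose that $\dot K\le R$, where $R$ is a local functional whose density vanishes in regions of irrotational flow and which satisfies $R_{a',b'}=0$ for all $(a',b')\preceq(\max(a,1),b)$. Then $(a,b)=(0,n)$, and $K_{0,n}$ is proportional to $\int\omega^nd^2x$.*

We prove this in three steps.

#### 3.2.1 The leading term contains no sound

Suppose that $a\ge1$. By (3.3) we have $L_0K_{a,b}\le0$, so $K_{a,b}$ is non increasing along the linear evolution. We will show that it tends to zero both as $t\to+\infty$ and as $t\to-\infty$. It then vanishes identically, a contradiction.

Linear sound waves disperse: $r$, $\partial_i\phi$ and all their derivatives are bounded in $L^2$ and are uniformly $\mathcal O(|t|^{-1/2})$ (see Appendix A). If $b\ge1$ this gives $K_{a,b}=\mathcal O(|t|^{-a/2})$. If $b=0$ and $a\ge3$ it gives $K_{a,0}=\mathcal O(|t|^{-(a-2)/2})$. The term $K_{1,0}$ is the integral of a total derivative. Only $K_{2,0}$ remains.

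In Fourier space $K_{2,0}$ is described by a Hermitian matrix $\mathsf M(\vec k)$, homogeneous of degree $n$ and equal to $i^n$ times a real matrix. Expand the wave in the two real polarization vectors $\mathbf e_\pm(\hat k)$ of (A.2). The cross terms carry the phases $e^{\pm i(\lambda_+-\lambda_-)|\vec k|t}$ and decay by the Riemann–Lebesgue lemma. The diagonal terms are proportional to

$$D_\pm(\hat k)=\mathbf e_\pm^T\,\mathsf M(\hat k)\,\mathbf e_\pm .$$

For odd $n$ these numbers are both real and imaginary, so they vanish.

For even $n$ we use a simple wave. This is an exact irrotational solution $U=U_0+A\mathbf e_\pm+\mathcal O(A^2)$, depending on $z=\hat k\cdot\vec x$, with $\partial_tA+\lambda(A)\partial_zA=0$. Since $\mathcal G\ne0$, we have $\lambda'(0)\neq0$ by (A.3).

Take $A$ small and periodic, and cut the configuration off in a layer of unit width around a disc of radius $\ell$. The layer contributes $\mathcal O(\ell)$ to $\dot K-R$, while the disc has area $\pi\ell^2$ and does not contribute to $R$. Hence the spatial average $\overline K$ of the density of $K$ satisfies $d\overline K/dt\le0$ on the periodic wave.

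Now $\overline K=D_\pm\overline{A(-i\partial_z)^nA}+\mathcal O(A^3)$, and $\overline K$ is unchanged by translations. We may therefore replace $\lambda(A)$ by $\lambda(A)-\lambda(0)$ when computing its time derivative. For $A=\alpha(\cos z+\sin2z)$ we obtain

$$\frac{d\overline K}{dt}=(-1)^{n/2}D_\pm\lambda'(0)\,\overline{A^2\partial_z^{n+1}A}+\mathcal O(\alpha^4)=\tfrac12(2^n-1)D_\pm\lambda'(0)\,\alpha^3+\mathcal O(\alpha^4).\tag{3.4}$$

Since $\alpha$ can have either sign, $D_\pm=0$. This proves that $a=0$, and consequently $b\ge1$.

#### 3.2.2 The leading term is invariant under area preserving flows

Translation invariance gives $L_0K_{0,b}=0$, so the next term in (3.3) must be non positive:

$$L_0K_{1,b}-\int E^i\,(\mathcal L_V\psi)_i\,d^2x\le0,\qquad E^i=\frac{\delta K_{0,b}}{\delta\psi_i}.\tag{3.5}$$

Here $V$ is the velocity perturbation linear in $(r,\phi)$. Both terms depend on $(r,\phi)$ only near the support of $\psi$. We may therefore use solutions of the wave equation which grow at infinity, cutting them off far away.

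Let $\vec x'=\mathsf A(\vec x-\vec v_0t)$ be the spatial coordinates in the rest frame of $U_0$, where $\mathsf A$ is a constant matrix. For any harmonic polynomial $H$, the potential $\phi=H(\vec x')$ is a linearized solution which is static in that frame. On this solution $L_0$ translates $r$, $\phi$ and $\psi$ together, so $L_0K_{1,b}=0$. Moreover, $\mathsf AV$ is a non zero constant multiple of $\nabla H$. Since $H$ can have either sign,

$$\int E^i\,(\mathcal L_V\psi)_i\,d^2x=0\quad\text{for all }\psi.\tag{3.6}$$

The vector fields satisfying (3.6) are the infinitesimal symmetries of $K_{0,b}$, so they form a Lie algebra. In terms of $\mathsf z=x_1'+ix_2'$, the fields found so far have as stream functions the real and imaginary parts of $\mathsf z^j$. The Poisson bracket of $\mathsf z^{j+1}$ with $\bar{\mathsf z}^{l+1}$ is a non zero multiple of $\mathsf z^j\bar{\mathsf z}^l$. Hence (3.6) holds for $V^i=\epsilon^{ij}\partial_j\Psi$ with $\Psi$ any polynomial.

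Invariance under $\psi\to\psi+d\chi$ gives $\partial_iE^i=0$, and (3.6) becomes $\int\Psi\,E^i\partial_i\omega\,d^2x=0$. A continuous function of compact support whose moments all vanish is zero. Therefore

$$E^i\partial_i\omega=0,\qquad\partial_iE^i=0.\tag{3.7}$$

#### 3.2.3 The leading term is a power of the vorticity

Equations (3.7) are polynomial identities in $\psi$ and its derivatives at a point. Since $\partial_1\omega$ and $\partial_2\omega$ are independent linear forms in these variables, the first identity implies $E^i=\mathcal H\,\epsilon^{ij}\partial_j\omega$ for a polynomial $\mathcal H$. The second then reads $\epsilon^{ij}\partial_i\mathcal H\,\partial_j\omega=0$. So $\mathcal H$ is constant along regular level curves of $\omega$, for every $\psi$.

Take any two sets of Taylor data for $\psi$ which have the same value $\omega_*$ of $\omega$ and satisfy $\partial_2\omega>0$. Realize them near the points $(0,0)$ and $(1,0)$. Near each point we can write

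$$\omega=\omega_*+\big(x_2-\gamma(x_1)\big)\,\Gamma(\vec x),\qquad \Gamma>0.$$

Interpolating $\gamma$ and $\Gamma$ smoothly produces a vorticity for which both points lie on one regular level curve. Any one-form with this vorticity differs from the prescribed ones, near the two points, by gradients. These can be removed by a shift $\psi\to\psi+d\chi$. Thus $\mathcal H$ takes the same value on both sets of data.

It follows that the polynomial $\mathcal H$ depends only on $\omega$. By homogeneity $\mathcal H\propto\omega^{b-2}$, so $K_{0,b}\propto\int\omega^bd^2x$. This expression contains $b$ derivatives, so $b=n$. This completes the proof of the lemma.

### 3.3 Uniqueness of the enstrophy and of its symmetry

To prove (I), choose $U_0$ with $\mathcal G\neq0$ and apply the lemma with $R=0$. Either the Taylor series of $K$ vanishes, or its leading term is proportional to that of $Z_n$. For $n\ge2$, choose $\kappa$ so that the $(0,n)$ term of $K-\kappa Z_n$ vanishes. This difference is also non increasing, so by the lemma its entire Taylor series at $U_0$ vanishes.

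It remains to show that $\kappa$ does not depend on $U_0$. The variational derivatives of $K$ and $Z_n$ are finite sums of monomials in the derivatives of $U$. Collect their coefficients into vectors $\mathbf K(U)$ and $\mathbf Z(U)$. Since $\delta Z_n/\delta N=(1-n)q^n$, the vector $\mathbf Z$ never vanishes. We have shown that at each state with $\mathcal G\ne0$,

$$\mathbf K=\kappa\mathbf Z,\qquad d\mathbf K=\kappa\,d\mathbf Z.\tag{3.8}$$

These states are dense. By continuity, (3.8) holds everywhere with the smooth function $\kappa=\mathbf K\cdot\mathbf Z/|\mathbf Z|^2$. Differentiating the first relation and using the second gives $d\kappa=0$. For $n=1$ the lemma allows no leading term, since $\int\omega\,d^2x=0$, and so $\mathbf K=0$. This proves (I).

We can now say which symmetries of the type considered in [3] exist for a neutral relativistic fluid. Such a symmetry is a displacement $\delta X^\mu$ of the fluid elements, built locally from $T$ and $u^\mu$, for which $\delta X_\nu\,\partial_\mu T^{\mu\nu}=\partial_\mu S^\mu$ off shell. For an evolution system, this multiplier equals the variational derivative of the charge on shell [13], that is, $\delta X_\nu=\delta Q/\delta T^{0\nu}$. By (I), each derivative order $n\geq2$ carries exactly one such symmetry, up to normalization and terms which vanish on shell. There is none at first order.

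To write it down, let $W^\mu=\epsilon^{\mu\nu\rho}\partial_\nu p_\rho$ with $\epsilon^{012}=1$, and extend $q$ off shell by $q=-u_\mu W^\mu/s$. With $\mathcal E^\nu=\partial_\mu T^{\mu\nu}$ we have

$$\partial_\mu(su^\mu)=-\frac{u_\nu\mathcal E^\nu}{T},\qquad W^\mu=qsu^\mu-\frac1s\epsilon^{\mu\nu\rho}u_\nu\mathcal E_\rho .$$

Taking the divergence of $S^\mu=(1-n)q^nsu^\mu+nq^{n-1}W^\mu$ then gives

$$\delta X^\mu=(n-1)\frac{q^n}{T}u^\mu+\frac ns\,\epsilon^{\mu\nu\rho}u_\nu\partial_\rho q^{n-1}.\tag{3.9}$$

This is the symmetry of [3], except that the expression printed there has a further term proportional to $\epsilon^{\mu\nu\rho}u_\nu a_\rho$, with $a_\rho$ the acceleration. We find that this term cancels. As a check, (3.9) vanishes for $n=1$, where $S^\mu=W^\mu$ is identically conserved.

### 3.4 The equation of state

Here and in Section 4 we take $U_0$ at rest and probe the fluid with two crossed sound waves,

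$$\phi=\cos(lx_2)\cos\vartheta,\qquad \frac r{N_0}=-\frac{w}{mc^2}\cos(lx_2)\sin\vartheta,\qquad\vartheta=kx_1-wt,\tag{3.10}$$

where $w=c\sqrt{k^2+l^2}$. The factor $m$ relates momentum to velocity near rest, $p_i=mv_i$. It equals $T$ for a neutral relativistic fluid, $h$ for a charged one, and $1$ for a Galilean one. Angular brackets will denote an average over one period in time.

Let $Z$ be the conserved functional in (II), with a non trivial restriction to $y=y_0$. Normalize $g(y_0)=1$. By (I), the restriction is $\kappa Z_n$ with $\kappa\ne0$ and $n\ge2$. Up to a trivial term we thus have

$$Z=\kappa Z_n+\int N\Lambda\,(y-y_0)\,d^2x+\mathcal O\big((y-y_0)^2\big),$$

where $\Lambda$ is a local expression of order $n$ in $U$. From (2.5) and an integration by parts,

$$\dot Z_n=n\int(y-y_0)\,\epsilon^{ij}\partial_iq^{n-1}\partial_jM\,d^2x .$$

Conservation of $Z$ at first order in $y-y_0$ therefore requires that, on flows with $y=y_0$,

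$$N(\partial_t+v^i\partial_i)\Lambda=-n\kappa\,\epsilon^{ij}\partial_iq^{n-1}\partial_jM.\tag{3.11}$$

Choose a rest state with $\mathcal G\neq0$, and let primes denote $h$ derivatives at fixed $y$, evaluated at that state. We are still free to choose $g_y(y_0)$, since this only changes our field variables. We take it to be $-\mu'$ in the relativistic case and $-T'$ in the Galilean case. Then $M$ has no term linear in the perturbation. Using $\delta h=-\partial_t\phi$ at linear order, its quadratic part on a sound wave is $M_2=C_1(\partial_t\phi)^2+C_2(\partial_i\phi)^2$, with a constant $C_1$ and

$$C_2=-\frac{\mu-h\mu'}{2h^2}\quad\text{(relativistic)},\qquad C_2=\frac{T'}2\quad\text{(Galilean)}.\tag{3.12}$$

In particular, the right side of (3.11) has no terms preceding $(2,n-1)$.

Neither does $\Lambda$. Suppose its leading term were at $(a,b)\prec(2,n-1)$. Then $K=\int N\Lambda^2d^2x$ would have order $2n$ and a leading term at $(2a,2b)$. By (3.11), $\dot K$ equals a functional $R$ whose density vanishes for irrotational flow and which has no terms preceding $(a+2,b+n-1)$. That index comes after $(\max(2a,1),2b)$. The lemma would give $2b=2n$, contradicting $b\le n-1$.

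The $(2,n-1)$ term on the left of (3.11) is therefore $N_0L_0\Lambda_{2,n-1}$. On the wave (3.10) this is the time derivative of a periodic function, and it averages to zero. Since $\psi$ is arbitrary, $\langle M_2\rangle$ must be constant in space. But

$$\langle M_2\rangle=\text{const}+\tfrac14\left[C_1c^2(k^2+l^2)+C_2(k^2-l^2)\right]\cos(2lx_2),$$

and $k$ and $l$ are arbitrary. Hence $C_1=C_2=0$. By continuity this holds along the whole isentrope. It also holds on nearby isentropes, because non triviality of the restriction is an open condition on $y_0$.

In the relativistic case, $C_2=0$ says that $\mu/h$ depends only on $y$, and hence so does $\nu=\mu/T$. Since $d\nu\ne0$, we may regard $y$ as a function of $\nu$. Now choose $g$ to solve $g_y/g=-\mu/h$. Then $d(gh)=g\,dP/s$, so $P$ is locally a function of $gh=Tg(y)(1+\nu y)$. This is (1.1).

In the Galilean case, $C_2=0$ says that $T$ depends only on $y$. Then $dP/\rho=dh-Tdy$ is closed, so $P=P(\rho)$. This proves (II). The converse in both cases is the construction of [3].

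## 4 Enstrophy with dissipation

At first viscous order the right sides of (2.1) acquire two derivative terms, which we call $\Sigma$ and $f_i$ respectively. Consider a charge

$$Q=\kappa Z_n+K+\mathcal O(\partial^{n+2}),$$

where $K$ is an arbitrary local functional of order $n+1$ and $\kappa\ne0$ has either sign. A change of hydrodynamic frame only changes $K$ and the higher terms. We have $dQ/dt=\kappa\Pi+\dot K+\mathcal O(\partial^{n+3})$, where

$$\Pi=\int\left(nq^{n-1}\epsilon^{ij}\partial_if_j-(n-1)q^n\Sigma\right)d^2x.\tag{4.1}$$

To prove (III) we must show that the inequality

$$\kappa\Pi+\dot K\le0\tag{4.2}$$

cannot hold on all configurations. Further corrections to the current and higher order transport coefficients do not enter (4.2).

### 4.1 Relativistic enstrophy with dissipation

Consider first a neutral fluid. We use the density frame (see, e.g., [14]), in which $T^{0\mu}$ keeps its ideal form. Then $T^{0i}=Np_i$ and $dT^{00}=BdN+Nv^idp_i$. If $\tau^{ij}$ is the viscous stress, energy and momentum conservation give

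$$B\Sigma+Nv^if_i=0,\qquad Nf_i+p_i\Sigma=-\partial_j\tau^{ij}.$$

Let $O_j$ denote terms of degree $j$ or higher in the deviation from a rest state. It follows that $\Sigma=O_2$ and

$$f_i=-\frac1N\partial_j\tau^{ij}+O_3.\tag{4.3}$$

To this accuracy $\tau^{ij}$ equals the usual Landau frame stress. Indeed, in the Landau frame $\tau^{0i}=O_2$ and $\tau^{00}=O_3$, while the ideal stress satisfies $\partial T^{ij}/\partial T^{0k}=O_1$. Thus,

$$\tau^{ij}=-\eta\big(\partial_iv_j+\partial_jv_i+\partial_t(v_iv_j)\big)+(\eta-\zeta)\,\delta_{ij}\big(\partial_kv_k+\tfrac12\partial_tv^2\big)+O_3.\tag{4.4}$$

Now set $\psi=0$, so that $v_i=\partial_i\phi/m+O_3$ with $m=T$ the local temperature. At linear order,

$$f^{(1)}_i=\frac{\eta+\zeta}{mN_0}\,\partial_i\nabla^2\phi,$$

which is curl free. Consequently $\Pi$ has no terms preceding $(2,n-1)$, and

$$\Pi_{2,n-1}=nN_0^{1-n}\int\omega^{n-1}\,\epsilon^{ij}\partial_if_j^{(2)}\,d^2x,\qquad\omega=\epsilon^{ij}\partial_i\psi_j,\tag{4.5}$$

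where $f^{(2)}$ is the part of $f$ quadratic in $(r,\phi)$.

We evaluate the time average of the curl on the wave (3.10). All averages depend only on $x_2$, so we need only $\langle f_1^{(2)}\rangle$. At second order in the stress this involves only $\langle\tau^{12}\rangle$. The term $\partial_t(v_1v_2)$ averages to zero. So does $\partial_1r\,\partial_2\phi+\partial_2r\,\partial_1\phi$, which arises from differentiating $1/m$. What remains comes from expanding $1/N$ and $\eta/m$. Defining $\tilde\eta=mN\,d(\eta/m)/dN$ on states at rest, we find

$$\begin{aligned}N_0\langle f_1^{(2)}\rangle&=-\frac{\eta+\zeta}{m}\Big\langle\frac r{N_0}\,\partial_1\nabla^2\phi\Big\rangle+\frac{2\tilde\eta}m\,\partial_2\Big\langle\frac r{N_0}\,\partial_1\partial_2\phi\Big\rangle\\&=\frac{wk}{m^2c^2}\left[\tfrac12(\eta+\zeta)(k^2+l^2)\cos^2(lx_2)-\tilde\eta\,l^2\cos(2lx_2)\right].\end{aligned}$$

Therefore

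$$\langle\epsilon^{ij}\partial_if^{(2)}_j\rangle=\mathcal A\sin(2lx_2),\qquad\mathcal A=\frac{wkl}{2N_0m^2c^2}\left[(\eta+\zeta)(k^2+l^2)-4\tilde\eta\,l^2\right].\tag{4.6}$$

This is the relativistic form of Eckart's source of vorticity [12]. Because $\eta+\zeta>0$, we have $\mathcal A\ne0$ for any $l\neq0$ and large enough $k$, whatever the temperature dependence of the viscosities. For a conformal fluid the square bracket reduces to $\eta(k^2-l^2)$.

Suppose now that (4.2) holds. If $K$ had a leading term at $(a,b)\prec(2,n-1)$, the lemma with $R=-\kappa\Pi$ would give $b=n+1$, which is impossible. For even $n$ the order of $K$ is odd, so no condition on $\mathcal G$ is needed here. For odd $n$ we choose a rest state with $\mathcal G\ne0$. In either case $K$ has no terms preceding $(2,n-1)$, and (4.2) implies

$$\kappa\,\Pi_{2,n-1}+L_0K_{2,n-1}\le0.\tag{4.7}$$

Since $n\ge2$, both terms depend on the sound field only near the support of $\psi$. We may thus apply (4.7) to the wave (3.10) at each instant, cutting it off far away. The second term is then the time derivative of a periodic function. Averaging over a period removes it and leaves

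$$\kappa\,\mathcal A\int\omega^{n-1}\sin(2lx_2)\,d^2x\le0\quad\text{for all }\psi.\tag{4.8}$$

Take any $\psi$ with $\omega\not\equiv0$. The Fourier transform of $\omega^{n-1}$ is non zero at some non zero wave vector. After rotating $\psi$, we may take this vector to be $(0,2l)$. Choose $k$ so that $\mathcal A\ne0$. As $\psi$ is translated along $x_2$, the integral in (4.8) takes both signs. This contradiction proves (III) for neutral fluids.

For a charged fluid obeying (1.1), the enstrophy charges of [3] are $\int N\kappa(y)q^nd^2x$, with $p_\mu=Tf(\mu/T)u_\mu$. Restrict to configurations with constant $y=y_0$, where $\kappa(y_0)\ne0$, and normalize $f$ so that $Tf=h$ there. On these configurations $\mu/T$ is constant, so there is no charge diffusion in the Landau frame. In the density frame, where the charge density also keeps its ideal form, the correction to the charge flux is proportional to the Landau frame $\tau^{0\mu}$ and is $O_2$.

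The viscous corrections to $\partial_tN$ and $\partial_ty$ are thus $O_2$, and (4.3) and (4.4) hold with $m=h$. The correction to $\partial_ty$ adds a term proportional to $q^n$ to (4.1), which does not affect (4.5). Ideal flow preserves $y=y_0$, so the rest of the argument is unchanged.

### 4.2 Galilean enstrophy with dissipation

For a Galilean fluid, $\Sigma=0$ and (4.3) is exact. The stress is given by (4.4) without its time derivative terms, which did not contribute to the averages. Equations (4.5)–(4.8) therefore hold with $m=1$.

If a barotropic fluid also carries entropy, we again restrict to constant $y$. Viscous heating and heat conduction change $\int N\kappa(y)q^nd^2x$ only through a term proportional to $q^n$, which does not affect (4.5). This completes the proof of (III).

## 5 Conclusions

Results (I) and (III) combine into a statement which makes no reference to enstrophy. In a generic neutral viscous fluid, consider a monotonic local charge whose first non trivial term contains derivatives. That term must be monotonic under ideal flow, so by (I) it is a multiple of some $Z_n$ with $n\ge2$. This is excluded by (III). Thus *every non trivial monotonic local charge begins at zeroth order in derivatives*, as the entropy does.

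In ideal flow, we have shown that the symmetries of [3] exhaust their class for generic neutral fluids, and that the sufficient condition (1.1) is also necessary. Applied to $P\propto\rho^2$, result (I) settles part of the conjecture of [8]: the case of a flat bottom and of higher derivative densities which are polynomial in derivatives and independent of the coordinates.

Our results do not rule out an inverse cascade, which has been seen in relativistic simulations [2]. The configurations which violate monotonicity lie arbitrarily close to equilibrium, but their vortical motion is much weaker than their sound. Incompressible flow has no sound, which is how it escapes the argument. A relativistic version of Kraichnan's reasoning must therefore use more than a local sign definite current, for example a bound on the acoustic part of the flow or a statistical average.

We have not treated non local charges, densities which are not polynomial in derivatives or which depend explicitly on the coordinates, or parity violating transport. It would be interesting to see whether any of these changes the conclusion.

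## A Sound waves

In irrotational flow, $p_\mu=(-B,p_i)$ is locally a gradient and $N^\mu=(N,Nv^i)$ is a function of $p_\mu$. The matrix $G^{\mu\nu}=\partial N^\mu/\partial p_\nu$ is

$$G^{\mu\nu}=\frac sT\left(\eta^{\mu\nu}+(1-c^{-2})u^\mu u^\nu\right)\qquad\text{or}\qquad G^{\mu\nu}=\rho\left(\delta^\mu_i\delta^\nu_i-c^{-2}u^\mu u^\nu\right),\tag{A.1}$$

in the relativistic and Galilean cases respectively, with $u^\mu=(1,v^i)$ in the latter. In both cases it has Lorentzian signature and $G^{00}<0$. In particular $N$ increases with $B$ at fixed $p_i$, so $U$ is a good set of variables.

Linearizing with $\delta p_\mu=\partial_\mu\phi$ gives $r=G^{0\nu}\partial_\nu\phi$ and $G^{\mu\nu}\partial_\mu\partial_\nu\phi=0$. A linear change of coordinates which preserves $t$ turns this into the standard wave equation. For smooth data of compact support in two spatial dimensions, every derivative of $\phi$ of positive order is bounded in $L^2$ and is $\mathcal O(|t|^{-1/2})$ uniformly in space [15].

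For each unit vector $\hat k$, the equation $G^{\mu\nu}\xi_\mu\xi_\nu=0$ with $\xi_\mu=(-\lambda,\hat k)$ has two distinct real roots $\lambda_\pm$. The corresponding polarizations of $U$ are

$$\mathbf e_\pm=\big(G^{0\nu}\xi^\pm_\nu,\ \hat k\big),\tag{A.2}$$

whose first components are non zero and opposite.

Simple waves [16] are obtained by integrating $dp_\mu/dA=\xi_\mu(p)$ along one root at fixed $\hat k$. If $A(t,z)$ solves $\partial_tA+\lambda(A)\partial_zA=0$, then $\partial_\mu p_\nu=\xi_\mu\xi_\nu\partial_zA$ is symmetric and $\partial_\mu N^\mu=0$. We thus have an exact irrotational solution of (2.1). Differentiating $G^{\mu\nu}\xi_\mu\xi_\nu=0$ along the curve gives

$$2G^{0\nu}\xi_\nu\,\lambda'=\frac{\partial G^{\mu\nu}}{\partial p_\sigma}\xi_\mu\xi_\nu\xi_\sigma=\frac{2s\,(-u^\mu\xi_\mu)^3}{T^2c^4}\,\mathcal G,\tag{A.3}$$

with $s/T^2$ replaced by $\rho$ in the Galilean case. Since $u^\mu\xi_\mu\ne0$, we have $\lambda'\neq0$ precisely when $\mathcal G\ne0$, for every direction and every background velocity.

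## References

[1] R. H. Kraichnan, *Inertial ranges in two-dimensional turbulence*, Phys. Fluids **10** (1967) 1417.

[2] F. Carrasco, L. Lehner, R. C. Myers, O. Reula and A. Singh, *Turbulent flows for relativistic conformal fluids in 2+1 dimensions*, arXiv:1210.6702.

[3] R. Marjieh, N. Pinzani-Fokeeva and A. Yarom, *Enstrophy from symmetry*, arXiv:2009.03980.

[4] N. Pinzani-Fokeeva and A. Yarom, *Enstrophy without boost symmetry*, arXiv:2103.06840.

[5] R. Marjieh, N. Pinzani-Fokeeva, B. Tavor and A. Yarom, *Black hole supertranslations and hydrodynamic enstrophy*, arXiv:2111.00544.

[6] S. C. Anco and A. Dar, *Classification of conservation laws of compressible isentropic fluid flow in n>1 spatial dimensions*, arXiv:0902.3405.

[7] S. C. Anco and A. Dar, *Conservation laws of inviscid non-isentropic compressible fluid flow in n>1 spatial dimensions*, arXiv:0911.0882.

[8] A. Bihlo and R. O. Popovych, *Zeroth-order conservation laws of two-dimensional shallow water equations with variable bottom topography*, arXiv:1912.11468.

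[9] A. Shevyakov, *Local conservation laws, symmetries and Hamiltonian structure of three-dimensional incompressible Euler flow*, arXiv:2609.23772.

[10] V. E. Zakharov and E. I. Schulman, *Degenerative dispersion laws, motion invariants and kinetic equations*, Physica D **1** (1980) 192.

[11] O. Glass and T. Horsin, *Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches*, J. Math. Pures Appl. **93** (2010) 61.

[12] C. Eckart, *Vortices and streams caused by sound waves*, Phys. Rev. **73** (1948) 68.

[13] P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer (1993), Section 4.3.

[14] J. Armas and A. Jain, *Effective field theory for hydrodynamics without boosts*, arXiv:2010.15782.

[15] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer (1997), Chapter 6.

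[16] P. D. Lax, *Hyperbolic systems of conservation laws II*, Commun. Pure Appl. Math. **10** (1957) 537.
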